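\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\muPA}{\mu\mathsf{PA}}
\newcommand{\cmuPA}{\mathsf{C}\mu\mathsf{PA}}
\newcommand{\PSCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\Lmu}{\mathcal L_\mu}
\newcommand{\der}{\mathcal D}
\newcommand{\suc}{\mathsf s}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\tsub}{\theta\text{-}\mathsf{sub}}
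\newcommand{\esub}{{=}\text{-}\mathsf{sub}}
\newcommand{\rul}[3]{{\scriptstyle #1}\;\dfrac{#2}{#3}}

\title[Cyclic proofs via stage comparison]{Cyclic proofs for generalised inductive definitions via stage comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curzi and Melgaard proved that $\muPA$, Peano arithmetic with interleaved least and greatest fixed points, has the same arithmetical theorems as its cyclic counterpart. Their proof passes through a reset calculus and the second-order theory $\PSCA$, and returns to $\muPA$ by M\"ollerfeld's conservativity theorem.

We give a short, self-contained proof that needs none of these. By a stage comparison argument, $\muPA$ can name the approximants of a fixed point by numbers instead of ordinals. The usual soundness argument for a cyclic proof can then be run in $\muPA$ itself.

The method also gives a stronger result: the two systems prove the same formulas of the whole fixed point language.
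\end{abstract}

\maketitle

\section{Introduction}

A \emph{cyclic proof} is a derivation whose shape is a finite graph. It has no induction rule, and owes its soundness to a global requirement, \emph{progressivity}, on its infinite branches. The notion goes back to the tableaux of Niwi\'nski and Walukiewicz for the modal $\mu$-calculus~\cite{NW96}, and was developed for inductive definitions by Brotherston and Simpson~\cite{BS11}.

A recurring question is whether cycles prove more than explicit induction. In general they do~\cite{BT17a}, but Simpson~\cite{Sim17} and Berardi and Tatsuta~\cite{BT17b} obtained equivalences in the presence of arithmetic. Simpson formalised the soundness of a given cyclic proof in a second-order theory that is conservative over the inductive system. His method was sharpened by Das~\cite{Das20} and extended to finitely iterated inductive definitions by Das and Melgaard~\cite{DM23}.

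Curzi and Melgaard~\cite{CM26} carried it to $\muPA$, where least and greatest fixed points may depend on one another, and showed that $\muPA$ and its cyclic version $\cmuPA$ are arithmetically equivalent. They translate cyclic proofs into a reset calculus with ordinal variables, and verify the soundness of that calculus in $\PSCA$. The verification draws on the reverse mathematics of the Knaster--Tarski theorem~\cite{CD23} and of B\"uchi automata, and on $\Sigma^1_2$ dependent choice. Their last step is M\"ollerfeld's deep theorem that $\PSCA$ is arithmetically conservative over $\muPA$~\cite{Mol02}. We know of no other proof. In particular, the direct translations of Sprenger and Dam~\cite{SD03}, Leigh and Wehr~\cite{LW25}, and Grotenhuis and Otten~\cite{GO26} target systems that come equipped with the well-founded relations along which traces descend.

This paper gives an elementary proof of the theorem of Curzi and Melgaard, and removes the restriction to arithmetical formulas.

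\begin{thm}\label{thm:main}
For every formula $\phi$ of the language of $\muPA$, we have $\cmuPA\vdash\phi$ if and only if $\muPA\vdash\phi$. In particular, the two systems are arithmetically equivalent.
\end{thm}

The idea is as follows. If a number $a$ lies outside a greatest fixed point $S$, then there is a last ordinal approximant of $S$ that contains $a$, and $a$ can serve as its name. The resulting family of sets is definable in $\muPA$, and its properties follow in a few lines from the fixed point axioms (Lemma~\ref{lem:stage}). Given a cyclic proof with a false conclusion, $\muPA$ can therefore define an infinite branch of false sequents in which greatest fixed points are marked by such names (Lemma~\ref{lem:local}). By Ramsey's theorem it finds on this branch a fixed point whose mark descends infinitely often (Lemma~\ref{lem:provable}), which is impossible. Beyond first-order logic and the coding of finite sequences in arithmetic, everything we use is proved below.

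The ingredients have well-known sources. Formalising soundness is Simpson's strategy. The recursion that defines the approximants comes from Moschovakis' stage comparison theorem~\cite{Mos74}, which has been used in axiomatic theories of fixed points before (see, e.g.,~\cite{Mol02,Sat15}). Marks play the role of the signatures of~\cite{SE89,NW96} and of the ordinal annotations of~\cite{SD03,CM26}. Following a fixed point rather than a formula is a standard reformulation of progressivity (cf.~\cite{AW22}). The Ramsey argument is that of Lee, Jones and Ben-Amram for size-change termination~\cite{LJB01}, and Ramsey's theorem is applied to cyclic proofs inside arithmetic in~\cite{BT17b}. Our contribution is to show that these tools suffice, within $\muPA$, for arbitrarily interleaved fixed points.

\subsection*{Outline of the paper}
Section~\ref{sec:mupa} recalls $\muPA$. Section~\ref{sec:cyclic} recalls $\cmuPA$ and proves the easy direction of Theorem~\ref{thm:main}. The converse occupies the next three sections: Section~\ref{sec:marks} defines approximants and proves local soundness, Section~\ref{sec:threads} reformulates progressivity, and Section~\ref{sec:formal} completes the argument.

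\subsection*{Preliminary definitions}
A \emph{cyclic coderivation} is a finite rooted directed graph all of whose nodes are reachable from the root. Each node $v$ is labelled by an instance of a rule, with conclusion $\Gamma_v$, and has one outgoing edge for each premise, leading to a node that has this premise as its conclusion. Its \emph{branches} are the maximal paths from the root. These graphs unfold to exactly the regular trees of~\cite{CM26}. Rules are always read from conclusion to premises.

\section{The theory of generalised inductive definitions}\label{sec:mupa}

We use the presentation of $\muPA$ in~\cite{CM26}.

\subsection{Language and rules}

\begin{defi}[Formulas]
\emph{Number terms} $s,t$ are built from variables and $0,\suc,+,\times$. The \emph{formulas} and \emph{set terms} of $\Lmu$ are given by
\begin{align*}
\phi,\psi &::= s=t \mid s\neq t\mid s<t\mid s\nless t\mid t\in X\mid t\notin X\mid t\in S\mid \phi\wedge\psi\mid\phi\vee\psi\mid\forall x\phi\mid\exists x\phi,\\
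S&::=\mu Xx.\phi\mid \nu Xx.\phi,
\end{align*}
where, in the second line, $\phi$ must be \emph{positive} in $X$: no free occurrence of $X$ has the form $t\notin X$. Negation is defined by De Morgan duality, with $t\in\mu Xx.\phi(X)$ dual to $t\in\nu Xx.\neg\phi(\neg X)$, and $t\notin S$ abbreviates $\neg(t\in S)$.
\end{defi}

Set terms may have free number variables, called \emph{parameters}. Bound variables may be renamed, and substitution avoids capture. We write $\phi(\psi,t)$ for the result of substituting the formula or set term $\psi$ for $X$, and $t$ for $x$, in $\phi(X,x)$. If $S$ is $\mu Xx.\phi$ or $\nu Xx.\phi$, then $\phi(S,t)$ is the \emph{unfolding} of $t\in S$. Unfolding commutes with negation.

\begin{defi}[The system $\muPA$]
A \emph{sequent} is a list of formulas without free set variables, read disjunctively. The \emph{axioms} are $\id$, the sequents $t=t$, the usual defining axioms of $\PA$ for $0,\suc,+,\times,<$, and the sequents $t\in\mathbf N$, where
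$\mathbf N:=\mu Xx.(x=0\vee\exists y(y\in X\wedge x=\suc y))$.
A proof in $\muPA$ is a finite tree built from the axioms and the rules of Figure~\ref{fig:rules} other than~$\nu$.
\end{defi}

\begin{figure}[t]
\begin{gather*}
\rul{\id}{}{\Gamma,\neg\phi,\phi}\qquad
\rul{\mathsf w}{\Gamma}{\Gamma,\Delta}\qquad
\rul{\mathsf e}{\Gamma,\psi,\phi,\Delta}{\Gamma,\phi,\psi,\Delta}\qquad
\rul{\cut}{\Gamma,\phi\quad\Gamma,\neg\phi}{\Gamma}\\[1.5ex]
\rul{\wedge}{\Gamma,\phi\quad\Gamma,\psi}{\Gamma,\phi\wedge\psi}\qquad
\rul{\vee}{\Gamma,\phi,\psi}{\Gamma,\phi\vee\psi}\qquad
\rul{\forall}{\Gamma,\phi(y)}{\Gamma,\forall x\phi(x)}\qquad
\rul{\exists}{\Gamma,\phi(t)}{\Gamma,\exists x\phi(x)}\\[1.5ex]
\rul{\tsub}{\Gamma}{\theta(\Gamma)}\qquad
\rul{\esub}{\Gamma(s)}{\Gamma(t),s\neq t}\qquad
\rul{\mu}{\Gamma,\phi(\mu Xx.\phi,t)}{\Gamma,t\in\mu Xx.\phi}\\[1.5ex]
\rul{\nu}{\Gamma,\phi(\nu Xx.\phi,t)}{\Gamma,t\in\nu Xx.\phi}\qquad
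\rul{\ind}{\Gamma,\psi(t)\quad\Gamma,\neg\psi(y),\phi(\psi,y)}{\Gamma,t\in\nu Xx.\phi}
\end{gather*}
\caption{The rules. In $\forall$ and $\ind$ the variable $y$ is fresh, and $\theta$ substitutes number terms for number variables.}
\label{fig:rules}
\end{figure}

\subsection{Reasoning in \texorpdfstring{$\muPA$}{muPA}}\label{sec:reasoning}

The calculus contains classical first-order logic (contraction follows from $\cut$ and $\id$), and we reason in it informally. A \emph{set}, \emph{relation} or \emph{sequence} is always one defined by an $\Lmu$-formula with number parameters. A statement about all sets is thus a schema, and to assert that a set exists is to exhibit a formula.

An \emph{operator} is a map $F(A)=\{x\mid\phi(A,x)\}$, where $\phi(X,x)$ is positive in $X$ and has no other free set variable. We write $\mu F$ and $\nu F$ for $\mu Xx.\phi$ and $\nu Xx.\phi$. The rules $\mu$ and $\ind$ give the first and last of the following principles, and the other two are their duals:
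\[
F(\mu F)\subseteq\mu F,\qquad F(A)\subseteq A\to\mu F\subseteq A,\qquad
\nu F\subseteq F(\nu F),\qquad A\subseteq F(A)\to A\subseteq\nu F .
\]
Operators are provably monotone, by induction on $\phi$ with arbitrary sets in place of its other set variables. For the binders, note that if $G(C)\subseteq G'(C)$ for all $C$, then $\mu G\subseteq\mu G'$ (take $C=\mu G'$) and $\nu G\subseteq\nu G'$ (take $C=\nu G$). It follows as usual that $F(\mu F)=\mu F$ and $F(\nu F)=\nu F$.

The axiom $t\in\mathbf N$ yields numerical induction for all $\Lmu$-formulas. So we may take least witnesses, and define sequences by recursion through codes of their initial segments. In particular we have \emph{dependent choice for numbers}: if each element of a set $A$ is $R$-related to some element of $A$, then every element of $A$ begins an infinite $R$-chain in $A$, obtained by always choosing the least successor.

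\section{Cyclic proofs for generalised inductive definitions}\label{sec:cyclic}

\subsection{Traces and progressivity}

In a rule of Figure~\ref{fig:rules}, the \emph{immediate ancestors} of the formula being decomposed or unfolded are the formulas that replace it in the premises. The immediate ancestors of any other formula of the conclusion are the corresponding formulas of the premises, if any. Cut formulas are not ancestors of anything. The \emph{size} of a set term is its number of symbols, not counting those of number terms.

\begin{defi}[The system $\cmuPA$]\label{def:cyclic}
A \emph{trace} along an infinite branch picks a formula occurrence in each sequent from some point on, each an immediate ancestor of the one before. It \emph{unfolds} $S$ at a step where the rule $\mu$ or $\nu$ is applied to its formula $t\in S$. It is \emph{progressing} if, among the set terms that it unfolds infinitely often, there is a $\nu$-term of least size.

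A proof in $\cmuPA$ is a cyclic coderivation, built from the axioms and the rules other than $\ind$, in which every infinite branch has a progressing trace.
\end{defi}

\begin{rem}
In~\cite{CM26} set terms are compared by their number of symbols, and progressivity is used in the following form: some $\nu$-term is unfolded infinitely often and is a subterm of almost all formulas of the trace. Every such trace is progressing in the sense above.

That number terms are not counted is left implicit there, but it is needed for soundness. Consider the empty set $M(p):=\mu Xx.\,x\in\nu Yy.(y\in X\wedge p=p)$ and a long closed term $r$ of value $0$. One can unfold $0\in M(r)$, rewrite $r$ to $0$ by $\cut$ and $\esub$, unfold the $\nu$-term, pass to the conjunct $0\in M(0)$, and rewrite back to $0\in M(r)$. If the symbols of $r$ were counted, this cycle would be progressing.
\end{rem}

\subsection{From induction to cycles}

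The construction is the standard one, which decomposes two instances of a formula in parallel.

\begin{thm}\label{thm:easy}
Every sequent provable in $\muPA$ is provable in $\cmuPA$.
\end{thm}

\begin{proof}
Consider an $\ind$ step for $S=\nu Xx.\phi$ with invariant $\psi$, and let $H:=\forall y(\psi(y)\to\phi(\psi,y))$. Its second premise yields $\Gamma,H$. So the step can be replaced by two cuts against an instance of
\begin{equation}\label{eq:coind}
\neg H,\ \neg\psi(x),\ x\in S,
\end{equation}
and it suffices to prove~\eqref{eq:coind} in $\cmuPA$.

Take the bound variables of $S$ to be distinct and fresh, and let $\sigma_YYy.\phi_Y$ be the subterm of $S$ that binds $Y$. For $i=0,1$, let $(\cdot)^i$ replace each free set variable $Y$ by $Y^i$, where $X^0:=\psi$, $X^1:=S$ and, from the outside in, $Y^i:=(\sigma_YYy.\phi_Y)^i$ for $Y\neq X$. For each subformula occurrence $\chi$ of $\phi$, and each set variable $Y$ bound in $S$, take nodes with the sequents
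\[
E(\chi):=\ \neg H,\ \neg\chi^0,\ \chi^1
\qquad\text{and}\qquad
E_Y:=\ \neg H,\ \neg(y\in Y)^0,\ (y\in Y)^1 .
\]
Then $E_X$ is~\eqref{eq:coind}. Up to weakening and exchange, we connect these nodes as follows.
\begin{itemize}
\item If $\chi$ is an arithmetical literal, $E(\chi)$ is an instance of $\id$.
\item If $\chi$ begins with a connective or quantifier, $E(\chi)$ reduces to the $E(\chi')$ for its immediate subformulas $\chi'$, by $\vee$ and then $\wedge$, or by $\forall$ and then $\exists$.
\item If $\chi$ is $t\in Y$ or $t\in\sigma_YYy.\phi_Y$, then $E(\chi)$ reduces to $E_Y$ by the substitution $[t/y]$.
\item If $Y\neq X$, then $E_Y$ reduces to $E(\phi_Y)$ by unfolding its last two formulas.
\item In $E_X$ we unfold $x\in S$ and cut on $\phi^0=\phi(\psi,x)$. One premise contains $\neg H,\neg\psi(x),\phi^0$ and has a finite proof in pure logic. The other reduces to $E(\phi)$.
\end{itemize}

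An infinite branch walks down the syntax tree of $S$, jumping back from variables to their binders. Call $Y$ \emph{recurrent} if $E_Y$ is visited infinitely often, and let $Y$ be an outermost recurrent variable. Eventually the walk stays within the subterm binding $Y$. The last formulas of the displayed sequents form a trace, and if $Y\neq X$ so do, eventually, the middle ones.

If $Z\neq Y$ is recurrent, the walk leaves $\sigma_ZZz.\phi_Z$ infinitely often, so this term has a recurrent free variable $Z'$. Then $Z^i$ properly contains $(Z')^i$. Hence the smallest term unfolded infinitely often is $Y^1$ on the last trace and, if $Y\neq X$, the dual of $Y^0$ on the middle trace. If $\sigma_Y=\nu$, the last trace is progressing. Otherwise $Y\neq X$ and the middle trace is progressing.
\end{proof}

\section{Approximants and marked sequents in \texorpdfstring{$\muPA$}{muPA}}\label{sec:marks}

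In this section we define approximants indexed by numbers, and show that the rules of $\cmuPA$ are locally sound with respect to them.

\subsection{Stage comparison}

The next lemma replaces all use of ordinals. In the standard model, for $a\notin\nu F$, the set $U_a$ that it provides is the last ordinal approximant of $\nu F$ containing $a$.

\begin{lem}[Stage comparison]\label{lem:stage}
For every operator $F$ there is a definable family of sets $(U_a)_a$ such that, for every set $A$, $\muPA$ proves: if $A\not\subseteq\nu F$, then there is $a\in A$ with $A\subseteq U_a$ and $a\notin F(U_a)$.
\end{lem}

\begin{proof}
For a set $W$ put $W_a:=\{b\mid\langle a,b\rangle\in W\}$ and $W^*:=\{\langle a,b\rangle\mid a\notin F(W_b)\}$. As $W$ occurs only negatively in $W^*$, the map $W\mapsto W^{**}$ is an operator. Let $U$ be its least fixed point, and let $V:=U^*$. Then $V^*=U$. Hence $V^{**}=V$, and so $U\subseteq V$. In other words,
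\[
b\in V_a\leftrightarrow a\notin F(U_b),\qquad
b\in U_a\leftrightarrow a\notin F(V_b),\qquad
U_a\subseteq V_a .
\]
Call $Z$ \emph{closed} if $V_a\subseteq Z$ for all $a\in Z$. Every closed $Z$ has two properties.
\begin{enumerate}[(i)]
\item \emph{If $a\notin F(Z)$, then $Z\subseteq U_a$.} Indeed, if $b\in Z$ then $V_b\subseteq Z$, so $a\notin F(V_b)$, so $b\in U_a$.
\item \emph{$F(Z)$ is closed.} Indeed, let $a\in F(Z)$ and $b\notin F(Z)$. Then $Z\subseteq U_b$ by~(i), so $a\in F(U_b)$, so $b\notin V_a$.
\end{enumerate}
Now let $Z$ be the least closed set containing $A$, that is, the least fixed point of the operator $Y\mapsto A\cup\bigcup_{a\in Y}V_a$. If $A\subseteq F(Z)$, then $Z\subseteq F(Z)$ by~(ii), and hence $A\subseteq Z\subseteq\nu F$, contrary to assumption. So there is $a\in A$ with $a\notin F(Z)$. By~(i) and closure, $Z\subseteq U_a\subseteq V_a\subseteq Z$. Thus $U_a=Z$, and $a$ is as required.
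\end{proof}

\begin{defi}[Approximants]\label{def:approx}
Let $S=\nu F$ be a $\nu$-term without free set variables, and let $U$ be as in the proof above. We put $S^a:=S\cup U_a$.
\end{defi}

The formula $b\in S^a$ is obtained by inserting the body of $S$ into a fixed template. Its free variables are $a$, $b$ and the parameters of $S$, and its construction commutes with substitution for these parameters.

\begin{cor}\label{cor:approx}
For $S=\nu Xx.\phi$ without free set variables, $\muPA$ proves:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $S\subseteq S^a$;
\item\label{A2} if $a\notin S$, then $\neg\phi(S^a,a)$;
\item\label{A3} no sequence $(a_n)_n$ satisfies $a_{n+1}\notin S^{a_n}$ for all $n$.
\end{enumerate}
\end{cor}

\begin{proof}
\ref{A1} holds by definition. For~\ref{A2}, Lemma~\ref{lem:stage} applied to $S\cup\{a\}$ gives $c\in S\cup\{a\}$ with $S\subseteq U_c$ and $c\notin F(U_c)$. Since $S=F(S)\subseteq F(U_c)$, we have $c=a$, and $S^a=U_a$. For~\ref{A3}, the range of such a sequence is not contained in $S$, as $a_1\notin S$. By Lemma~\ref{lem:stage} it is contained in some $U_{a_n}$, contradicting $a_{n+1}\notin S^{a_n}$.
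\end{proof}

\begin{exa}
For $S=\nu Xx.\exists y(y\in X\wedge x=\suc y)$ we have $S=\emptyset$ and $S^a=\{b\mid b\geq a\}$. Here~\ref{A3} says that there is no infinite descending sequence of numbers.
\end{exa}

\subsection{Sites and marks}

From now on we fix a $\cmuPA$ proof $\der$.

Apart from cut formulas, each formula of a premise arises from a formula of the conclusion by changing number terms, by passing to an instance of an immediate subformula, or by unfolding. So each fixed point binder in it stems from a unique binder of the conclusion. We call it a \emph{copy} of that binder, and use the same word for the occurrences of set terms headed by these binders. Thus, when $t\in S$ is unfolded to $\phi(S,t)$, the copies of $S$ are the terms substituted for $X$. A set term strictly inside $S$ has one copy at its original place in $\phi$, and one inside each substituted $S$.

\begin{defi}[Sites]
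A \emph{site} of a sequent is an occurrence of a $\nu$-term none of whose free variables, of either sort, is bound by a surrounding quantifier or binder.
\end{defi}

The term unfolded by a $\nu$ step is a site. The quantifier and fixed point rules substitute only for variables that were bound, and substitution avoids capture. This gives:

\begin{fact}\label{fact:copy}
A copy of a site is a site. It is an occurrence of the same term, except for the change of number terms made by $\tsub$ or $\esub$.
\end{fact}

\begin{defi}[States]
A \emph{state} is a triple $q=(v,\rho,m)$, where $v$ is a node of $\der$, $\rho$ assigns numbers to the number variables of $\der$, and $m$ is a partial function from the sites of $\Gamma_v$ to numbers, called \emph{marks}.

The \emph{marked sequent} $\Gamma_v^m$ is obtained by treating the sites of $\Gamma_v$ from the inside out. When a site $o$ is reached it holds some $\nu$-term $T$, in which the inner sites have already been treated. We replace $T$ by $T^{m(o)}$ if $o$ is marked, and leave it otherwise. In both cases $T_{q,o}$ denotes this term $T$, with its parameters evaluated by $\rho$. The state is \emph{false} if all formulas of $\Gamma_v^m$ are false under $\rho$.
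\end{defi}

Sites have no free set variables, so Definition~\ref{def:approx} applies and the replacements respect positivity. States are coded by numbers. There are only finitely many choices of $v$ and of the domain of $m$, and for each of them $\Gamma^m_v$ is a fixed sequent with the marks as additional variables. So ``$q$ is false'' and ``$b\in T_{q,o}^a$'' are expressed by single $\Lmu$-formulas, by a finite case distinction.

\begin{lem}[Local soundness]\label{lem:local}
$\muPA$ proves the following. For every false state $q=(v,\rho,m)$ there are an edge of $\der$ from $v$ to some $v'$ and a false state $q'=(v',\rho',m')$ such that, whenever $o'$ is a copy of a site $o$ along this edge:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} $T_{q',o'}^a=T_{q,o}^a$ for all $a$;
\item\label{L2} if the rule does not unfold $o$, and $o$ has a mark, then $o'$ has the same mark;
\item\label{L3} if the rule unfolds $o$, then $o'$ has a mark $b$; if also $o$ has a mark $a$, then $b\notin T^a_{q,o}$.
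\end{enumerate}
\end{lem}

\begin{proof}
Erasing an outermost mark replaces a positive occurrence of some $T^a$ by $T$. This preserves falsity, by~\ref{A1} and monotonicity. Erasing all marks in turn shows that $\Gamma_v$ is false under $\rho$, so $v$ is not an axiom.

For each premise define $m'$ as follows. If the rule is $\nu$, applied to $t\in S$, the copies of $S$ are marked by the value of $t$ under $\rho$. Copies of all other sites inherit their marks, if any. The remaining sites are unmarked. This ensures~\ref{L2}. We now choose the premise and $\rho'$, keeping $\rho'=\rho$ unless stated otherwise.
\begin{itemize}
\item For $\mathsf w$, $\mathsf e$, $\vee$ and $\exists$, the marked premise is false.
\item For $\wedge$, choose the premise with a false marked conjunct. For $\cut$, the two cut formulas are unmarked and dual, and we choose the premise with the false one.
\item For $\forall$, let $\rho'(y)$ be a counterexample to the marked universal formula. As $y$ is fresh, no formula or site of the conclusion is affected.
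\item For $\tsub$, let $\rho'(z)$ be the value of $\theta(z)$ under $\rho$, for each $z$ free in the premise. For $\esub$, the formula $s\neq t$ is false, so $s$ and $t$ have the same value and the marked premise is false.
\item For $\mu$, the marked formula has the form $t\in\mu Xx.\psi$. It is replaced in the marked premise by its unfolding, which is equivalent to it.
\item For $\nu$, let $o$ be the unfolded site, let $T=T_{q,o}=\nu Xx.\psi$, and let $b$ be the value of $t$. We know that $b\notin T^a$ if $o$ has a mark $a$, which gives~\ref{L3}, and that $b\notin T$ if $o$ is unmarked. By~\ref{A1}, $b\notin T$ in both cases. The new formula of the marked premise is $\psi(T^b,t)$, which is false by~\ref{A2}.
\end{itemize}

It remains to check~\ref{L1}. A site strictly inside an unfolded term does not mention the variables bound by that term. So $o'$ never strictly contains a copy of the unfolded term, and the marks strictly inside $o'$ are those strictly inside $o$. By Fact~\ref{fact:copy} and the choice of $\rho'$, the terms $T_{q,o}$ and $T_{q',o'}$ are then instances of one $\nu$-term at the same values of its parameters. Hence they have the same approximants.
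\end{proof}

\section{From progressing traces to progressing threads}\label{sec:threads}

Marks are attached to sites, whereas progressivity speaks of formulas. This section connects the two. Its argument is purely syntactic and is not formalised in $\muPA$.

\begin{defi}[Threads]
A \emph{thread} along a finite path of $\der$ picks a site in each sequent, each a copy of the one before. A thread along an infinite path does so from some point on. It is \emph{progressing} if its site is unfolded at infinitely many steps.
\end{defi}

\begin{lem}\label{lem:threads}
Every infinite branch of $\der$ has a progressing thread.
\end{lem}

\begin{proof}
Let $\tau$ be a progressing trace, and let $k$ be the least size of a term that it unfolds infinitely often. As $\der$ contains finitely many set terms, we may assume that $\tau$ never unfolds a term of size less than $k$, and that it begins by unfolding a site of size $k$. It suffices to show that, whenever $\tau$ unfolds a site $o$ of size $k$, the next occurrence of size $k$ that it unfolds is an iterated copy of $o$. That occurrence is then again a site, and the chains of copies join up to a progressing thread.

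Colour red the iterated copies of $o$ in the later formulas of $\tau$. By Fact~\ref{fact:copy} they are sites of size $k$. We claim that, up to the next unfolding of size $k$,
\begin{center}
\emph{every set term of size at least $k$ in the current formula of $\tau$ is red or contains a red site.}
\end{center}
This holds just after the term $S$ at $o$ is unfolded: a set term of $\phi(S,t)$ that neither is nor contains a substituted $S$ has the size of a proper subterm of $S$. The claim is clearly preserved by steps at which $\tau$ unfolds nothing. Suppose that $\tau$ unfolds a term $T$ of size greater than $k$, so that $T$ contains a red site. If a set term of the unfolding is or contains a substituted $T$, then it contains a red site. Any other set term of the unfolding is a copy of a subterm of $T$ that differs from it only in number terms, and it inherits the claim from that subterm.

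So the next unfolded occurrence of size $k$ is red or contains a red site. Since red sites have size $k$, it is red.
\end{proof}

\section{Formalising the soundness argument in \texorpdfstring{$\muPA$}{muPA}}\label{sec:formal}

\subsection{Provable progressivity}

Lemma~\ref{lem:threads} is a true statement about $\der$, and we need it to be provable. We reduce it to a finite check by means of Ramsey's theorem, whose usual proof works for definable colourings.

\begin{lem}[Ramsey]\label{lem:ramsey}
Let $c$ be a definable colouring of the pairs $x<y$ with a fixed finite set of colours. Then $\muPA$ proves that there is an increasing sequence all of whose pairs have the same colour.
\end{lem}

\begin{proof}
Call a finite list $(x_i,d_i)_{i<j}$ \emph{large} if unboundedly many $y$ satisfy $x_i<y$ and $c(x_i,y)=d_i$ for all $i<j$. The empty list is large. A large list has a large extension: let $x_j$ be the least such $y$, and find $d_j$ by the pigeonhole principle. Dependent choice for numbers gives a sequence $(x_i,d_i)_i$ with $x_i<x_j$ and $c(x_i,x_j)=d_i$ for $i<j$. Some colour occurs unboundedly often among the $d_i$, and we enumerate the corresponding $x_i$.
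\end{proof}

\begin{lem}\label{lem:provable}
$\muPA$ proves that every definable infinite branch of $\der$ has a definable progressing thread.
\end{lem}

\begin{proof}
The \emph{summary} of a finite path of positive length consists of its first node, its last node, and the set of triples $(o,o',e)$, with $e\in\{0,1\}$, such that some thread along the path leads from $o$ to $o'$ and is unfolded at least $e$ times. If consecutive paths have summaries $\alpha$ and $\beta$, then the summary $\alpha\beta$ of their concatenation depends only on $\alpha$ and $\beta$. Namely, it contains $(o,o'',e)$ just if there are $(o,o',e_1)$ in $\alpha$ and $(o',o'',e_2)$ in $\beta$ with $e\leq e_1+e_2$.

We first argue outside $\muPA$. Let $\Sigma$ be the finite set of summaries of paths of $\der$. Then:
\begin{enumerate}[(a)]
\item $\Sigma$ contains the summary of each edge, and is closed under products where the end nodes match;
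\item every $\alpha\in\Sigma$ with $\alpha\alpha=\alpha$ contains a triple $(o,o,1)$.
\end{enumerate}
To see~(b), let $\alpha$ be the summary of the cycle $\pi$. By Lemma~\ref{lem:threads}, a branch that reaches $\pi$ and then repeats it forever has a progressing thread. This thread is at the same site $o$ at the start of infinitely many rounds. So $(o,o,1)$ belongs to the summary of some power $\pi^n$, and that summary is $\alpha^n=\alpha$.

Now (a) and~(b) are true statements about a fixed finite table, so $\muPA$ proves them. It also proves the product rule above for coded paths, by cutting and joining finite threads. Reason in $\muPA$, and consider an infinite branch. Colour $x<y$ by the summary of the segment from position $x$ to position $y$. By~(a) and induction on $y$, all colours lie in $\Sigma$. Lemma~\ref{lem:ramsey} gives $n_0<n_1<\cdots$ whose pairs all have one colour $\alpha$. Considering $n_0,n_1,n_2$ shows that $\alpha\alpha=\alpha$, so $\alpha$ contains some $(o,o,1)$ by~(b). For each $j$, take the thread with least code that leads from $o$ at position $n_j$ to $o$ at position $n_{j+1}$ and is unfolded at least once. The concatenation of these threads is progressing.
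\end{proof}

\subsection{Soundness}

We can now run the argument by infinite descent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:easy}. For the other, let $\der$ be a $\cmuPA$ proof of $\phi$, with root $v_0$, and reason in $\muPA$.

Suppose that $\phi$ is false under some assignment $\rho$. Then $q_0:=(v_0,\rho,\emptyset)$ is a false state. By dependent choice for numbers there are an infinite branch of $\der$ and a sequence $(q_n)_n$ of false states along it, with consecutive states related as in Lemma~\ref{lem:local}. By Lemma~\ref{lem:provable} the branch has a progressing thread $(o_n)_{n\geq l}$. Put $T:=T_{q_l,o_l}$. By~\ref{L1} and induction on $n$, we have $T^a_{q_n,o_n}=T^a$ for all $a$ and all $n\geq l$.

Let $a_j$ be the mark that the thread receives at its $j$-th unfolding. By~\ref{L2} it keeps this mark until the next unfolding. So~\ref{L3} gives
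\[
a_{j+1}\notin T^{a_j}\qquad\text{for all } j.
\]
But $T$ is one of finitely many $\nu$-terms determined by $\der$, taken at some values of its parameters, and for each of these terms such a sequence is excluded by~\ref{A3}. This is a contradiction. Hence $\muPA\vdash\phi$.
\end{proof}

\section{Conclusions and future work}

We have shown that cycles and induction prove the same $\Lmu$-formulas, by verifying each cyclic proof in $\muPA$ itself. Besides the fixed points of the given proof, the verification uses only those of Lemma~\ref{lem:stage}, applied to their marked versions. The construction is effective, since the table $\Sigma$ can be computed by closing the summaries of edges under products.

Two questions are not addressed here. Our argument is classical, both in Lemma~\ref{lem:stage} and in the construction of a false branch, so it does not compare the intuitionistic systems on all formulas. We have also made no attempt to bound the size of the resulting proofs. Combining Lemma~\ref{lem:stage} with the translations of~\cite{LW25,GO26} might give inductive proofs that follow the cyclic proof more closely.

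\end{document}
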